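\documentclass[11pt, oneside]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dH}{d_{\mathcal H}}
\newcommand{\Ll}{\mathcal{I}}
\newcommand{\Rr}{\mathrm{in}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}

\numberwithin{equation}{section}

\title[A short proof of reverse isoperimetric stability]{A short proof of stability in the planar reverse isoperimetric inequality, with the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
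Drach and Tatarko proved that a planar $\lambda$-convex body whose area is at most $1+\eps$ times that of the lens with the same perimeter lies within Hausdorff distance $O(\eps^{1/4})$ of a lens. We give a short elementary proof of this theorem. It yields the bound $O(\eps^{1/2})$, which is optimal and which they conjectured. The approximating lens is explicit: it is the intersection of the two most distant disks of radius $1/\lambda$ that contain the body. The stability of the reverse Cheeger and reverse inradius inequalities follows in a few lines, also with exponent $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Among plane domains of a given perimeter the disk has the largest area, and a convex domain of almost largest area is almost a disk. The \emph{reverse isoperimetric problem} asks for the smallest area. It becomes non-trivial once the curvature of the boundary is bounded below, and one can then ask again whether almost extremal domains are close to extremal ones.

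Fix $\lambda>0$. A \emph{convex body} is a compact convex set with interior points. A convex body $K\subset\R^2$ is \emph{$\lambda$-convex} if each $p\in\partial K$ lies on the boundary of a disk of radius $1/\lambda$ that contains all points of $K$ near $p$. A \emph{$\lambda$-convex lens} is a body cut out by two such disks, which may coincide.

Borisenko and Drach \cite{BD} showed that lenses minimize area among $\lambda$-convex bodies of a given perimeter; another proof is due to Fodor, Kurusa, and V\'igh \cite{FKV}. Drach and Tatarko gave a third proof and settled the problem in $\R^3$ \cite{DT1}, and recently in all dimensions \cite{DT3}. Lenses also minimize the inradius, by a theorem of Milka (see \cite{DT1}), and maximize the Cheeger constant \cite{DT2}.

The stability of these three planar inequalities was established in \cite{DT2}. There the inradius is treated first, through a case analysis of the angles of a circumscribed disk-polygon and a separate reduction to such polygons. The other two results are deduced from it, with the loss of a square root, and the argument relies on several estimates from \cite{DT1}. In this paper, we prove the result for the area directly and deduce the other two from it without loss.

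\subsection{Main results}

We write $|K|$, $|\partial K|$, and $r(K)$ for the area, perimeter, and inradius of $K$, and $\dH$ for the Hausdorff distance. The Cheeger constant $h(K)$ is the infimum of $|\partial E|/|E|$ over subsets $E\subset K$ with rectifiable boundary. Given a $\lambda$-convex body $K$, let $L$ be a $\lambda$-convex lens with $|\partial L|=|\partial K|$. Following \cite{DT2}, consider the quotients
\[
\Ll(K):=\frac{|K|}{|L|},\qquad \Ch(K):=\frac{h(K)}{h(L)},\qquad \Rr(K):=\frac{r(K)}{r(L)}.
\]

\begin{MainTheorem}[Area]
\label{Thm:A}
For every $\lambda$-convex body $K\subset\R^2$ there is a $\lambda$-convex lens $M\supset K$ such that
\[
\Ll(K)\ge 1+\frac{\lambda^2}{48}\,\dH(K,M)^2.
\]
In particular, $\Ll(K)\le1+\eps$ implies $\dH(K,M)\le 7\lambda^{-1}\sqrt\eps$.
\end{MainTheorem}

Theorem~\ref{Thm:A} contains the reverse isoperimetric inequality $\Ll(K)\ge1$ and its equality case. Since $\sqrt\eps\le\eps^{1/4}$ for $\eps\le1$, it also contains the main theorem of \cite{DT2}. The exponent $1/2$ is the one conjectured there. The same lens $M$ serves in the next two statements.

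\begin{MainTheorem}[Cheeger constant]
\label{Thm:B}
Every $\lambda$-convex body $K\subset\R^2$ satisfies $\Ch(K)\le1$, with equality exactly for lenses. If $\Ch(K)\ge1-\eps$ with $0<\eps\le1/2$, then $\dH(K,M)\le17\lambda^{-1}\sqrt\eps$.
\end{MainTheorem}

\begin{MainTheorem}[Inradius]
\label{Thm:C}
Every $\lambda$-convex body $K\subset\R^2$ satisfies $\Rr(K)\ge1$, with equality exactly for lenses. If $\Rr(K)\le1+\eps$ with $0<\eps\le1$, then $\dH(K,M)\le12\lambda^{-1}\sqrt\eps$.
\end{MainTheorem}

The corresponding exponents in \cite{DT2} are $1/4$ and $1/2$, respectively.

The idea of comparing the perimeters of the inner parallel bodies of $K$ and $L$ comes from \cite{DT1}, whose authors credit ideas of Nazarov. That comparison bounds every vertex angle of a disk-polygon by the vertex angle of $L$ and uses convexity; see \cite[Appendix~A]{DT1} and \cite[Section~6]{DST}. The new step here is to bound the angles by the vertex angle of the smallest lens $M$ containing $K$ instead. What this gains is a single number that controls both $\dH(K,M)^2$ and $\Ll(K)-1$. No reverse inequality is assumed along the way.

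Theorem~\ref{Thm:A} is proved in Section~\ref{Sec:A}, and Theorems~\ref{Thm:B} and~\ref{Thm:C} in Section~\ref{Sec:BC}.

\section{Proof of Theorem~\ref{Thm:A}}
\label{Sec:A}

The three quotients do not change when $K$ is rescaled together with $1/\lambda$, so we take $\lambda=1$.

\subsection{Preliminaries and the basic construction}

Let $B(x,R)$ be the closed disk with center $x$ and radius $R$, and put $B(Y,R):=\bigcap_{y\in Y}B(y,R)$ for $Y\subset\R^2$. We use standard facts about support functions and perimeters of convex sets \cite{Sch}, and the following classical result (see \cite{Bla} and \cite[Section~3]{BLNP}).

\begin{theorem}[Blaschke's rolling theorem]
\label{Thm:Bla}
If $K$ is $1$-convex and $u$ is an outer unit normal to $K$ at $p\in\partial K$, then $K\subset B(p-u,1)$.
\end{theorem}

Thus $K=B(X,1)$, where
\[
X:=\{x\in\R^2: K\subset B(x,1)\}
\]
is the compact set known as the dual of $K$ \cite{FKV}. The \emph{inner parallel body} of $K$ at distance $t\ge0$ is $K_t:=\{x:B(x,t)\subset K\}$, so $K_t=B(X,1-t)$ for $t\le1$. It is a $(1-t)^{-1}$-convex body for $t<r(K)$ and shrinks to a point as $t\to r(K)$. We set $|\partial K_t|=0$ for $t\ge r(K)$. Then $|\partial K_t|$ is continuous in $t$, and by the coarea formula (see also \cite{Ma})
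\begin{equation}
\label{Eq:Coarea}
|K_t|=\int_t^\infty|\partial K_s|\,ds.
\end{equation}

Suppose that $Y$ is a finite set of at least two points and that $Q=B(Y,R)$ has interior points. Each circle $\partial B(y,R)$ carries at most one side of $Q$, since each of the other disks meets it in an arc shorter than a semicircle. Let $c_1,\dots,c_m$ be the centers of the sides in cyclic order, with $c_{m+1}=c_1$. The exterior angle between two consecutive sides is the apex angle of an isosceles triangle with legs $R$ and base $|c_j-c_{j+1}|$. As $\partial Q$ turns by $2\pi$ in total,
\begin{equation}
\label{Eq:Polygon}
|\partial Q|=R\Big(2\pi-2\sum_{j=1}^m\arcsin\frac{|c_j-c_{j+1}|}{2R}\Big).
\end{equation}
In particular, for $0\le\gamma<\pi/2$, two unit disks with centers $2\sin\gamma$ apart form a lens of perimeter $2\pi-4\gamma$ and inradius $1-\sin\gamma$. This lens is inscribed in a rectangle with sides $2(1-\sin\gamma)$ and $2\cos\gamma$.

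We may assume that $K$ is not a unit disk, since otherwise $M=K$ will do. Define $\alpha,\beta\in(0,\pi/2)$ by
\[
\diam X=2\sin\alpha,\qquad |\partial K|=2\pi-4\beta.
\]
Choose $x_1,x_2\in X$ with $|x_1-x_2|=\diam X$ and put
\[
M:=B(x_1,1)\cap B(x_2,1).
\]
The lens $M$ has $\gamma=\alpha$, and the lens $L$ has $\gamma=\beta$. Since $K\subset M$, we have $|\partial K|\le|\partial M|$, that is, $\alpha\le\beta$. We will show that
\begin{equation}
\label{Eq:Goal}
\tfrac14\,\dH(K,M)^2\ \le\ \beta^2-\alpha^2\ \le\ 12\,\big(\Ll(K)-1\big).
\end{equation}

\subsection{The distance to the lens}

\begin{lemma}
\label{Lem:Distance}
$\dH(K,M)^2\le4(\beta^2-\alpha^2)$.
\end{lemma}

\begin{proof}
Let $u=u(\theta)=(\cos\theta,\sin\theta)$. Let $p(\theta)$ and $q(\theta)$ be the boundary points of $K$ and $M$ with outer normal $u$, and let $f=\langle q-p,u\rangle\ge0$ be the difference of the support functions. Then $\dH(K,M)=\max f$, and Cauchy's formula gives
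\[
\int_0^{2\pi}f\,d\theta=|\partial M|-|\partial K|=4(\beta-\alpha).
\]
Both bodies are strictly convex, so $f$ is $C^1$ and $f'=\langle q-p,u'\rangle$. By Theorem~\ref{Thm:Bla}, applied to $K$ and to $M\supset K$, the points $p-u$ and $q-u$ lie in $X$. Hence $|f'|\le\diam X\le2\alpha$.

The circle $\partial B(x_1,1)$ touches $K$, for otherwise $x_1$ could be moved away from $x_2$ within $X$. So $f$ vanishes somewhere, and the periodic function $f^2$ has total variation at least $2\max f^2$. Therefore
\[
\max f^2\le\int_0^{2\pi}f\,|f'|\,d\theta\le8\alpha(\beta-\alpha)\le4(\beta^2-\alpha^2).\qedhere
\]
\end{proof}

\subsection{Perimeters of inner parallel bodies}

\begin{lemma}
\label{Lem:Gap}
For $\sin\beta<R\le1$ and $t=1-R$,
\[
|\partial K_t|-|\partial L_t|\ge\frac23\,(\beta^2-\alpha^2)\Big(\frac1{R^2}-1\Big)\tan\beta.
\]
\end{lemma}

\begin{proof}
For $x\in[0,\beta]$ put $\psi(x):=\arcsin(R^{-1}\sin x)$, and let $k:=(1-R^2)/(2R^3)$. Since $R^2-\sin^2x\le R^2\cos^2x$,
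\[
\psi''(x)=\frac{(1-R^2)\sin x}{(R^2-\sin^2x)^{3/2}}\ge\frac{(1-R^2)\sin x}{R^3\cos^3x}=k\,(\tan x)''\ge0.
\]
So $\psi(x)$ and $\psi(x)-k\tan x$ are convex and vanish at $0$. Hence their quotients by $x$ are non-decreasing. For the second function this gives
\begin{equation}
\label{Eq:Calculus}
\frac{\psi(\beta)}\beta-\frac{\psi(\alpha)}\alpha
\ge k\,\frac{\tan\beta}\beta\,\frac{\tan\alpha}\alpha\,(\alpha\cot\alpha-\beta\cot\beta)
\ge k\,\frac{\tan\beta}\beta\cdot\frac{\beta^2-\alpha^2}3.
\end{equation}
The last step uses $\tan\alpha\ge\alpha$ and the series $x\cot x=1-x^2/3-x^4/45-\cdots$, in which all terms after the first are negative.

Assume for now that $t<r(K)$. Take a finite set $Y\subset X$ of at least two points, and let $c_1,\dots,c_m$ be the centers of the sides of $Q=B(Y,R)\supset K_t$, in cyclic order. Write $|c_j-c_{j+1}|=2\sin y_j$ with $0<y_j\le\alpha$. Now inflate these $m$ disks to radius $1$, obtaining
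\[
Q':=B(\{c_1,\dots,c_m\},1)\supset K.
\]
If $|u|=1$ and $c_j+Ru\in Q$, then $c_j+u\in Q'$ by the triangle inequality. So each $c_j$ is the center of a side of $Q'$, and this side has all the outer normals of the $j$-th side of $Q$. The sides of $Q'$ therefore come in the same cyclic order, and \eqref{Eq:Polygon} gives $|\partial Q'|=2\pi-2\sum y_j$. From $|\partial Q'|\ge|\partial K|$ we get $\sum y_j\le2\beta$. Since $\psi(y_j)\le y_j\,\psi(\alpha)/\alpha$, formula \eqref{Eq:Polygon} for $Q$ yields
\[
|\partial Q|=R\Big(2\pi-2\sum_j\psi(y_j)\Big)\ge R\Big(2\pi-4\beta\,\frac{\psi(\alpha)}\alpha\Big).
\]
As $Y$ increases to a dense subset of $X$, the bodies $Q$ decrease to $K_t$, so $|\partial K_t|$ obeys the same bound. Also $|\partial L_t|=R\,(2\pi-4\psi(\beta))$ by \eqref{Eq:Polygon}. Subtracting,
\[
|\partial K_t|-|\partial L_t|\ge4R\beta\Big(\frac{\psi(\beta)}\beta-\frac{\psi(\alpha)}\alpha\Big),
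\]
and \eqref{Eq:Calculus} gives the stated inequality.

Finally, the assumption $t<r(K)$ is automatic, because $t<1-\sin\beta=r(L)\le r(K)$. Indeed, if $r(K)<r(L)$, then letting $t\to r(K)$ in the inequality just proved would give $0\ge|\partial L_{r(K)}|>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:A}}

By \eqref{Eq:Coarea} and Lemma~\ref{Lem:Gap},
\[
|K|-|L|\ge\frac23\,(\beta^2-\alpha^2)\tan\beta\int_{\sin\beta}^1\Big(\frac1{R^2}-1\Big)dR
=\frac23\,(\beta^2-\alpha^2)\,\frac{(1-\sin\beta)^2}{\cos\beta}.
\]
The rectangle around $L$ shows that $|L|\le4(1-\sin\beta)\cos\beta$. Hence
\[
\Ll(K)-1\ge\frac{\beta^2-\alpha^2}{6(1+\sin\beta)}\ge\frac{\beta^2-\alpha^2}{12}.
\]
Together with Lemma~\ref{Lem:Distance}, this proves \eqref{Eq:Goal} and Theorem~\ref{Thm:A}. \qed

\subsection{Optimality of the exponent}

As in \cite{DT2}, let $K$ be a disk of radius $1-\delta$ with $\delta$ small. Then $|L|=\pi(1-\delta)-\sin\pi\delta$, so $\Ll(K)=1+\delta^2+O(\delta^3)$. Comparing widths along the two axes of a lens with parameter $\gamma$, we see that its distance to $K$ is at least
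\[
\max\big\{|\sin\gamma-\delta|,\ |\cos\gamma-1+\delta|\big\}.
\]
If the first number is below $\delta/2$, then $\cos\gamma\ge1-9\delta^2/4$, and the second is at least $\delta/2$. So every lens is at distance at least $\delta/2$ from $K$, and the exponent $1/2$ in Theorem~\ref{Thm:A} cannot be increased. The same holds for Theorem~\ref{Thm:B}: here $h(K)=|\partial K|/|K|$ and $h(L)\le|\partial L|/|L|$, whence $\Ch(K)\ge1/\Ll(K)$.

\section{Proof of Theorems~\ref{Thm:B} and~\ref{Thm:C}}
\label{Sec:BC}

As in \cite{DT2}, the Cheeger constant enters through a formula of Kawohl and Lachand-Robert.

\begin{theorem}[\cite{KLR}]
\label{Thm:KLR}
For a convex body $\Omega\subset\R^2$, the number $1/h(\Omega)$ is the only $t>0$ with $|\Omega_t|=\pi t^2$.
\end{theorem}

The inradius part of the next lemma is the planar case of a theorem of Bezdek \cite{Bez}.

\begin{lemma}
\label{Lem:EqualArea}
Let $K$ be a $\lambda$-convex body and $N$ a $\lambda$-convex lens with $|K|=|N|$. Then $|K_t|\ge|N_t|$ for all $t\ge0$. Consequently, $r(K)\ge r(N)$ and $h(K)\le h(N)$.
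\end{lemma}

\begin{proof}
By \eqref{Eq:Coarea}, the function $G(t):=|K_t|-|N_t|$ is $C^1$ with $G'(t)=|\partial N_t|-|\partial K_t|$, and $G(0)=0$. Suppose that $G(t)<0$ for some $t$. The mean value theorem, applied between $t$ and the last zero of $G$ before $t$, gives $s$ with $G(s)<0$ and $G'(s)<0$. Then $K_s$ and $N_s$ are $(\lambda^{-1}-s)^{-1}$-convex bodies, $N_s$ is a lens, and $K_s$ has larger perimeter but smaller area than $N_s$. Since the area of a lens increases with its perimeter, this contradicts Theorem~\ref{Thm:A}.

Thus $|K_t|\ge|N_t|>0$ for $t<r(N)$, so $r(K)\ge r(N)$. At $t=1/h(N)$ we have $|K_t|\ge|N_t|=\pi t^2$. As $|K_t|-\pi t^2$ is strictly decreasing in $t$, Theorem~\ref{Thm:KLR} gives $1/h(K)\ge1/h(N)$.
\end{proof}

Now let $K$ be $\lambda$-convex and put $\mu:=\sqrt{\Ll(K)}\ge1$. The dilate $N=\mu L$ is a $(\lambda/\mu)$-convex lens with $|N|=|K|$, and $K$ is $(\lambda/\mu)$-convex as well. Lemma~\ref{Lem:EqualArea} gives $r(K)\ge\mu\,r(L)$ and $h(K)\le h(L)/\mu$. Combining this with Theorem~\ref{Thm:A}, we obtain
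\[
1+\frac{\lambda^2}{48}\,\dH(K,M)^2\ \le\ \Ll(K)\ \le\ \min\big\{\Ch(K)^{-2},\ \Rr(K)^2\big\}.
\]
Hence $\Ch(K)\le1\le\Rr(K)$, and either equality forces $K=M$. Conversely, both quotients equal $1$ for a lens. The stability bounds follow because $(1-\eps)^{-2}\le1+6\eps$ for $0<\eps\le1/2$ and $(1+\eps)^2\le1+3\eps$ for $0<\eps\le1$, while $48\cdot6<17^2$ and $48\cdot3=12^2$. \qed

\end{document}
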